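\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Critical angular velocity and angular momentum of the first vortex
in a rotating Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The angular velocity $\Omega_c$ above which a trapped condensate lowers its
energy by rotating is studied in the Thomas-Fermi limit, with no restriction on
the wave function. The pure state with unit angular momentum per atom is proved
to give the leading term of $\Omega_c$ if and only if
$\beta=\omega_z/\omega_\bot\geq\beta_c$, where $\beta_c=0.513\pm0.001$ is fixed
by a spheroidal eigenvalue problem. This closes the gap between the bounds
$\sqrt{2/13}$ and $1$ of Aftalion and Jerrard. Below $\beta_c$ a state with
fractional angular momentum takes over continuously. For elongated traps the
coefficient of the leading term is found in closed form, with an explicit error
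of order $\beta^2$, and the fraction is shown to behave as $1.47\beta^{1/3}$.
A test of the results is suggested.
\end{abstract}
\maketitle

A Bose-Einstein condensate in an axially symmetric trap takes up angular
momentum by admitting quantized vortices. In the experiments with a laser
stirrer \cite{exp1,exp2} the first vortex was seen at about $0.7$ of the
transverse trap frequency. This is far above the value obtained from the energy
of a straight vortex \cite{lundh}. Kozhevnikov \cite{kozh} proposed that the
vortex state carries only a fraction $\kappa<1$ of a quantum of angular momentum
per atom. He evaluated the critical velocity $\Omega_c(\kappa)$ with a Gaussian
trial function and fitted the data with $\kappa=0.87$--$0.90$. The observed onset
has since been traced to a dynamical instability \cite{dyn}. There remains the
equilibrium problem: how small can $\Omega_c(\kappa)$ be when all wave functions
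are allowed, and when is a fraction $\kappa<1$ preferred?

The answer depends on $\beta=\omega_z/\omega_\bot$, because a vortex in a long
cloud can bend \cite{garcia}. Svidzinsky and Fetter \cite{svid} found from the
normal modes that the straight line is unstable at its own critical velocity for
$\beta$ below about $1/2$. Aftalion and Rivi\`ere \cite{ar} derived an energy for
the line. Its relation to the Gross-Pitaevskii (GP) functional, and to the
velocity below which the vorticity vanishes asymptotically, was established in
Refs.~\cite{jerrard,bjos}. For this energy Aftalion and Jerrard \cite{aj} proved
that the first vortex is straight if $\beta\geq1$ and bent if
$\beta<\sqrt{2/13}$, and that the straight line is locally stable if
$\beta>1/\sqrt2$. They confined the coefficient $\Lambda$ defined below to the
interval from $1$ to $5/4$, and obtained an upper estimate near $1.08$ for the
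trap of Ref.~\cite{exp1}. Modugno, Pricoupenko and Castin \cite{mpc} argued that
a very long cloud has the critical velocity of its central slice.

This note determines the exact range of $\beta$ in which the straight vortex is
the global optimum. For long clouds it also gives the correction to the
central-slice value, with bounds on both sides, and the corresponding $\kappa$.

We set $\hbar=m=\omega_\bot=1$ and use cylindrical coordinates $(r,\phi,z)$. For
$N$ atoms with scattering length $a>0$, the GP energy per atom is
\begin{equation}
E[\psi]=\int d^3x\left\{\tfrac12|\nabla\psi|^2+\tfrac12(r^2+\beta^2z^2)|\psi|^2
+2\pi Na|\psi|^4\right\},\qquad\int d^3x\,|\psi|^2=1 .
\label{en}
\end{equation}
Let $E(\kappa)$ be its infimum over all $\psi$ with $\langle L_z\rangle=\kappa$,
and let
\begin{equation}
\Omega_c(\kappa)=\frac{E(\kappa)-E(0)}{\kappa},\qquad
\Omega_c=\inf_{\kappa>0}\Omega_c(\kappa).
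\end{equation}
For $0\leq\Omega<\Omega_c$ the minimizer of $E-\Omega\langle L_z\rangle$ is
exactly the nonrotating ground state, and for $\Omega>\Omega_c$ it is not. We
write $\Omega_1$ for the least value of $E[\psi]-E(0)$ among the pure vortex
states $\psi=\psi_1(r,z)e^{i\phi}$. The Thomas-Fermi (TF) limit is
\[
\varepsilon=(15\beta Na)^{-2/5}\to0,\qquad\ell=\ln(1/\varepsilon),
\]
at fixed $\beta$. A fraction $\kappa\in(0,1]$ is called \emph{optimal} if
$\Omega_c(\kappa_n)/\Omega_c\to1$ along some sequences $\varepsilon_n\to0$,
$\kappa_n\to\kappa$.

The scaled TF density is $\rho=(1-r^2-\beta^2z^2)_+$, where $x_+=\max(x,0)$, and
the cloud is $D=\{\rho>0\}$. For closed Lipschitz curves $\gamma$ in space we
define, following Ref.~\cite{ar},
\begin{equation}
A=\oint_\gamma\rho\,dl,\qquad B=\oint_\gamma\rho^2dz,\qquad
\Lambda(\beta)=\inf_{B>0}\frac AB .
\label{AB}
\end{equation}
A line with ends on the surface is closed outside $D$ at no cost. The axis has
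$A_0=4/(3\beta)$ and $B_0=16/(15\beta)$, so $1\leq\Lambda\leq5/4$. Finally, let
$b_c=\beta_c^{-2}$ be the positive value of $b$ for which the spheroidal equation
\begin{equation}
\left[(1-t^2)f'\right]'=b\,(3-5t^2)f
\label{sph}
\end{equation}
has a positive regular solution on $[-1,1]$. We shall see that
$0.512<\beta_c<0.514$. Our results are the following.
\begin{itemize}
\item[(i)] For every $\beta>0$, in the TF limit,
\begin{equation}
\Omega_c=\left[2\Lambda(\beta)+o(1)\right]\varepsilon\ell,\qquad
\Omega_1=\left[\tfrac52+o(1)\right]\varepsilon\ell .
\label{res1}
\end{equation}
\item[(ii)] If $\beta\geq\beta_c$, then $\Lambda=5/4$ and $\kappa=1$ is the only
optimal fraction. If $\beta<\beta_c$, then $\Lambda<5/4$ and there is an optimal
fraction $\kappa_*\in(0,1)$. As $\beta\uparrow\beta_c$ one has $\kappa_*\to1$, and
$5/4-\Lambda$ lies between two positive multiples of $(\beta_c-\beta)^2$.
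\item[(iii)] Let $\delta$ be the positive root of
\begin{equation}
\delta^{3/2}(5+4\delta)=(1+\sqrt2)\,\beta .
\label{delta}
\end{equation}
Then for all $\beta\leq1/10$
\begin{equation}
1+\delta-2\beta^2\leq\Lambda(\beta)\leq1+\delta+\tfrac12\beta^2,
\label{res3}
\end{equation}
and as $\beta\to0$
\begin{equation}
\kappa_*=\frac{15}8\left[\frac{(1+\sqrt2)\beta}5\right]^{1/3}[1+o(1)].
\label{res4}
\end{equation}
\end{itemize}
The main results are (ii) and (iii). Statement (i) is the form of the reduction
of Refs.~\cite{jerrard,bjos} that is needed for the exact threshold $\Omega_c$.
We solve the line problem first and return to the GP functional afterwards.
The letters $C$ and $c$ denote positive constants whose values may change.

Lower bounds on $\Lambda$ will come from the classical method of calibrations.
If a $C^1$ function $\Xi$ satisfies
\begin{equation}
\left|\mu\rho^2{\bf e}_z+\nabla\Xi\right|\leq\rho
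\label{cal}
\end{equation}
everywhere, then integration along $\gamma$ gives $\mu B\leq A$. Hence
$\Lambda\geq\mu$.

We begin by locating $b_c$. The lowest eigenvalue of
$-\partial_t(1-t^2)\partial_t+b(3-5t^2)$ is concave in $b$. It vanishes at $b=0$
with slope $4/3$ and tends to $-\infty$ as $b\to\infty$. So it has exactly one
positive zero $b_c$. The eigenfunction $f$ is even, smooth and positive on
$[-1,1]$. In the basis of normalized even Legendre polynomials the operator is
tridiagonal. Its first diagonal entries are $4b/3$, $6+8b/21$, $20+36b/77$ and
$42+16b/33$. The squares of the entries between them are $20b^2/9$, $80b^2/49$
and $2500b^2/1573$. For $0<b\leq4$ we eliminate all degrees except $2$. The
eliminated blocks are positive, so the lowest eigenvalue has the sign of
\[
6-\frac{9b}7-\frac{80b^2/49}{20+36b/77-(2500b^2/1573)\,g}.
\]
Here $g$ is the first diagonal entry of the inverse of the block of degrees
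$\geq6$. That block is bounded below by $42-2b$, and its first entry is less than
$44$, so $1/44\leq g\leq1/34$. The displayed expression exceeds $0.015$ at
$b=3.79$ and is below $-0.013$ at $b=3.81$. Therefore
\begin{equation}
3.79<b_c<3.81,\qquad0.512<\beta_c<0.514 .
\label{bc}
\end{equation}

Next we turn the zero mode $f$ into a calibration of the whole cloud. Put
$t=\beta z$, $s=r^2$, $\rho_0=1-t^2$, and
\[
U=\frac{f'}{b_cf}=t+2\rho_0P .
\]
By Eq.~(\ref{sph}), $U$ solves
\begin{equation}
{\cal R}[U]\equiv(\rho_0U)'+b_c\rho_0U^2-3+5t^2=0 .
\end{equation}
This gives $U(1)=1$, so $P(t)$ is smooth and odd. It satisfies
\begin{equation}
\rho_0P'=1+4tP-\tfrac12b_cU^2 .
\label{ric}
\end{equation}
We choose
\begin{equation}
\Xi=\beta^{-1}\rho^2\left[sP(t)-t/4\right],\qquad
\tfrac54\rho^2{\bf e}_z+\nabla\Xi=\rho{\bf W}.
\label{W}
\end{equation}
Differentiation and Eq.~(\ref{ric}) give $W_r=\beta^{-1}r(U-6sP)$ and
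$W_z=1-s(b_cU^2/2+sP')$ in $D$. With $b=\beta^{-2}$ it follows that
\begin{eqnarray}
|{\bf W}|^2&=&1+s^2F(s,t)+(b-b_c)\,s\,(U-6sP)^2,\label{W2}\\
F&=&-12b_cUP-2P'+36b_csP^2+\left(\tfrac12b_cU^2+sP'\right)^2.\nonumber
\end{eqnarray}
We claim that $F<0$ on the closed cloud $0\leq s\leq\rho_0$. Since $F$ is even in
$t$ and convex in $s$, it is enough to examine $s=0$ and $s=\rho_0$ for
$0\leq t\leq1$.

The proof uses the two bounds
\begin{equation}
P\geq\frac{b_c-2}8\,t,\qquad U\leq\frac{3t}{w},\qquad
w=\sqrt{1+\alpha t^2},\quad\alpha=\frac{20}3 .
\label{bar}
\end{equation}
To obtain them, take a smooth $V$ with $V(0)=0$. The function
$Z=\rho_0(V-U)\exp[b_c\int_0^t(U+V)]$ vanishes at $t=0$ and $t=1$, and $Z'$ has the
sign of ${\cal R}[V]$. So $V\geq U$ if ${\cal R}[V]$ is first nonnegative and then
nonpositive, and $V\leq U$ if the order is reversed.

For $V=t(1+k\rho_0)$ with $k=(b_c-2)/4<1/2$ one finds
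\[
{\cal R}[V]/\rho_0=k(1-5t^2)-2+b_ct^2(1+k-kt^2)^2 .
\]
As a function of $t^2$ this is concave, negative at $0$ and zero at $1$. The first
bound follows. For $V=3t/w$ one finds ${\cal R}[V]=t^2K(w)/(\alpha w^3)$, where
\[
K=9b_cw(\alpha+1-w^2)+\alpha(5w^3-6w^2-3)-3\alpha^2\left(w+\frac1{w+1}\right).
\]
By Eq.~(\ref{bc}), $K(1)=\alpha(9b_c-34)>0$ and
$K''=(200-54b_c)w-12\alpha-6\alpha^2(w+1)^{-3}<0$. The second bound follows.

Consider first the axis $s=0$. Equations (\ref{ric}) and (\ref{bar}) give
\[
\rho_0(P'+2b_cUP)=1+4tP+\tfrac12b_c\left[(U-t)^2-t^2\right]\geq1-t^2,
\]
so $P'+2b_cUP\geq1$. Also $U^3\leq27t^3/w^3\leq1.56\,t$, because
$x(1+x)^{-3/2}\leq2/3^{3/2}$ for $x\geq0$. Hence
$b_cU^3/4\leq0.39\,b_ct\leq(b_c-2)t\leq8P$, and
\[
F(0,t)\leq-4b_cUP-2P'\leq-2 .
\]

On the surface $s=\rho_0$, with $t<1$, Eq.~(\ref{W}) at $b=b_c$ yields
\begin{equation}
1+\rho_0^2F(\rho_0,t)=(2U-3t)^2\left[1+(b_c-1)\rho_0\right].
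\label{surf}
\end{equation}
We must show that the right side is less than $1$. If $2U\leq3t$, the first bound
(\ref{bar}) shows that it is at most
\[
(1-\rho_0)\left[1-\tfrac12(b_c-2)\rho_0\right]^2\left[1+(b_c-1)\rho_0\right].
\]
The four factors are nonnegative, are not all equal, and have sum $4$. Their
product is therefore less than $1$. If $2U>3t$, the second bound gives
\[
(2U-3t)^2\leq\tfrac{27}{20}(w^2-1)(2-w)^2/w^2,\qquad1\leq w<2 .
\]
This function increases up to $w=2^{1/3}$, where it has its maximum
$\frac{27}{20}(2^{2/3}-1)^3<0.274$. For $t\geq1/4$ the bracket in
Eq.~(\ref{surf}) is below $3.635$, and $0.274\times3.635<1$. For $t\leq1/4$ the
function is at most its value at $w^2=17/12$, which is below $0.261$, and
$0.261\times3.81<1$. The claim is proved.

By compactness $F\leq-c$. Completing the square in $s$ in Eq.~(\ref{W2}) now gives
\begin{equation}
|{\bf W}|\leq1-c\,r^4+C\,(b-b_c)_+^2 .
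\label{gap}
\end{equation}
Thus $\Lambda=5/4$ for all $\beta\geq\beta_c$, and
$\Lambda\geq5/4-C(\beta_c-\beta)^2$ just below $\beta_c$. In the other direction,
the line $r=\tau f(\beta z)$ has
\[
A-\tfrac54B=\frac{\tau^2}{2\beta}\int_{-1}^1\left[\beta^2\rho_0f'^2
+(3-5t^2)f^2\right]dt+O(\tau^4)
=\frac{\tau^2(\beta^2-\beta_c^2)}{2\beta}\int_{-1}^1\rho_0f'^2dt+O(\tau^4).
\]
The quadratic form here is that of Ref.~\cite{aj}. So $\Lambda<5/4$ for every
$\beta<\beta_c$. Taking $\tau^2$ to be a small multiple of $\beta_c-\beta$ gives
$\Lambda\leq5/4-c(\beta_c-\beta)^2$ near $\beta_c$.

We now define $\kappa_*$ for $\beta<\beta_c$. Mapping a curve to the $(r,z)$
half-plane preserves $B$ and does not increase $A$ \cite{aj}. The image can be
approximated by a polygon and split into simple loops, over which $A$ and $B$ add.
One of the loops has a ratio no larger than that of the polygon. So $\Lambda$ has a
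minimizing sequence of smooth simple loops in the half-plane, with $A/B\leq5/4$. If
$\Sigma$ is the part of the cloud enclosed by such a loop, Green's formula gives
\begin{equation}
B=\int_\Sigma4\rho r\,dr\,dz\leq B_0,\qquad
A\geq\oint\rho\,dz=\int_\Sigma2r\,dr\,dz .
\label{green}
\end{equation}
Let $\kappa_*$ be any limit point of $B/B_0$ along the sequence. If $\kappa_*$ were
$1$, then $\Sigma$ would fill the half-ellipse in the limit, and
Eq.~(\ref{green}) would give $\Lambda=5/4$. So $\kappa_*<1$.

Each loop has a point where $\rho\geq B/A\geq4/5$. If it reaches $\rho=1/2$, then
$A\geq c$. If it does not, the isoperimetric inequality gives $B\leq CA^2$. In both
cases $B\geq c$ with an absolute constant, so $\kappa_*>0$. Finally,
Eq.~(\ref{gap}) implies $\oint\rho r^4dl\leq C(\beta_c-\beta)^2$ near $\beta_c$. As
$\beta\uparrow\beta_c$, the length of the loop in any compact part of the open
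half-ellipse therefore tends to zero. By the relative isoperimetric inequality,
$\Sigma$ can accumulate in measure only at the empty set or at the whole
half-ellipse. The bound $B\geq c$ excludes the former, so $\kappa_*\to1$.

Let us turn to elongated traps, $\beta\leq1/10$. Equation (\ref{delta}) then
implies $12\beta^2\leq\delta\leq2/15$. To compare $\Lambda$ with a number $1+\nu$,
dilate all lengths by $(1+\nu)^{1/2}$. This shows that $\Lambda\geq1+\nu$ exactly
when ${\cal A}=\oint(\rho\,dl-\rho^2dz)\geq0$ for all loops, where, until
Eq.~(\ref{res3}) has been proved,
\[
\rho=(\rho_0-r^2)_+,\qquad\rho_0=1+\nu-\beta^2z^2 .
\]
We have $\rho_0=1$ at $z_c=\sqrt\nu/\beta$. Introduce
\[
S(\rho)=\sqrt{1+\rho},\qquad\Phi(\rho)=\frac12\int_0^\rho pS(p)\,dp,\qquad
H(z)=\int_0^z(\rho_0^2-\rho_0)\,dz .
\]
The cost of leading the line from the axis to the surface will be $\sigma$, and the
gain along half of the axis will be $H_c$, where
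\begin{equation}
\sigma=\Phi(1)=\frac{2(1+\sqrt2)}{15},\qquad
H_c(\nu)=H(z_c)=\frac{2\nu^{3/2}(5+4\nu)}{15\beta}.
\label{Hc}
\end{equation}
Equation (\ref{delta}) says that $H_c(\delta)=\sigma$. Note also that
$dH_c/d\nu\geq\sqrt\nu/\beta$.

For the upper bound take $\nu=\delta+\beta^2/2$ and write $p=1-r^2$. Consider the
curve $dz=p\,dl$, $dr=(1-p^2)^{1/2}dl$ that ends at $r=1$, $z=z_c$. Followed
backwards it approaches the axis and meets the plane $z=0$, where we continue it by
reflection. On this curve $\rho=p+q$, with
$0\leq q=\rho_0-1\leq2\beta\sqrt\nu\,(z_c-z)$, and $|dp|=2(1-p)S(p)\,dl$. Hence
\[
\rho\,dl-\rho^2dz=|d\Phi(p)|-(q+q^2)\,dz+q\,\frac{1+2p}{2S(p)}\,|dp| .
\]
The last fraction is at most $3/(2\sqrt2)$. Over the upper half of the curve,
\[
\int(z_c-z)\,|dp|\leq\int(1-p)\,dz\leq\int_0^1\frac{p\,dp}{2S(p)}=\frac{2-\sqrt2}3 .
\]
Since $\nu\leq25\delta/24$, we obtain
\[
\tfrac12{\cal A}\leq\sigma-H_c(\nu)+(\sqrt2-1)\beta\sqrt\nu
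\leq-\tfrac12\beta\sqrt\delta+(\sqrt2-1)\beta\sqrt\nu<0 .
\]
This is the upper bound in Eq.~(\ref{res3}).

For the lower bound take $\nu=\delta-2\beta^2$, so that $z_c\geq\sqrt{10}$. We verify
Eq.~(\ref{cal}) with $\mu=1$ for $\Xi=-\theta(z)\Phi(\rho)$, where $\theta$ is odd.
The components of $(\rho^2{\bf e}_z+\nabla\Xi)/\rho$ are $\theta rS$ and
\[
Y(\rho)=\rho-\theta'\Phi/\rho+\beta^2z\,\theta S .
\]
It is enough to arrange that, for $z\geq0$ in the cloud,
\begin{equation}
\theta\geq0,\qquad\theta'\geq0,\qquad\theta+\tfrac34\theta'\leq1,\qquad
Y(\rho_0)\leq1 .
\label{cond}
\end{equation}
Indeed, for $\rho\leq5/4$ one has $d(\Phi/\rho)/d\rho\leq1/2$ and
$\Phi/\rho\leq S^2/4$. Then $1-Y\geq r^2(1-\theta'/2)$ and
$1+Y\geq S^2(1-\theta'/4)$. Multiplying gives
$1-Y^2\geq r^2S^2(1-3\theta'/4)\geq\theta^2r^2S^2$, as required.

To construct $\theta$, put
\[
\Gamma(z)=\Phi(\rho_0)-H(z),\qquad
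Q=-\Gamma'=\beta^2\rho_0\left[z_c^2-z^2+zS(\rho_0)\right].
\]
Equation (\ref{Hc}) gives $\Gamma(z_c)\geq2\beta\sqrt\nu$. The function $Q$ is
positive on $[0,z_c]$. It is negative at $z_c+4/5$, where $S\leq\sqrt2$. Let $z_2$
be its first zero. On $[0,z_2]$ we have $t=\beta z\leq1/2$, and
\[
-Q'=2\beta t(2\rho_0-1)
+\beta^2\left[2t^2\frac{d(\rho S)}{d\rho}-\rho S\right]_{\rho=\rho_0}
\leq2\beta\max(t,\sqrt\nu)\leq3\beta\sqrt\nu\equiv K_1 .
\]
Here the bracket is nonpositive because $d(\rho S)/d\rho\leq3S/2$ and
$3t^2\leq\rho_0$. Thus $Q$ falls to zero at a rate of at most $K_1$. It follows that
$\Gamma(z_2)\geq\Gamma(z_c)-\frac8{25}K_1$ and
$\Gamma(z)\geq\Gamma(z_2)+Q(z)^2/(2K_1)$. So on $[0,z_2]$
\[
\Gamma-\tfrac34Q\geq2\beta\sqrt\nu-\left(\tfrac8{25}+\tfrac9{32}\right)K_1>0 .
\]

Now take $\theta=H/\Phi(\rho_0)$, which makes $Y(\rho_0)=1$. On $[0,z_2]$ we have
$\theta<1$ and
\[
\Phi(\rho_0)\,\theta'=\rho_0\left[\rho_0-1+\beta^2z\,\theta S(\rho_0)\right]\leq Q .
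\]
Hence $\Phi(\rho_0)(1-\theta-\frac34\theta')\geq\Gamma-\frac34Q>0$, and $\theta'$ has
a first zero $z_1\leq z_2$. Beyond $z_1$ we keep $\theta$ equal to $\theta(z_1)$.
There $Y(\rho_0)-1=\rho_0-1+\beta^2z\,\theta(z_1)S(\rho_0)$. This expression is
concave in $z$, positive at $0$ and zero at $z_1$, so it is negative for $z>z_1$.
All of Eq.~(\ref{cond}) holds, and Eq.~(\ref{res3}) is proved.

To find $\kappa_*$ as $\beta\to0$, return to the original $\rho$. Take a simple loop
far enough along the minimizing sequence that $A-B=\delta B[1+o(1)]$. In the cloud
$\rho=p-\beta^2z^2$ with $p=1-r^2$, so
\[
\rho\,dl-\rho^2dz\geq\rho\,(dl-p|dz|)+\beta^2z^2\rho\,|dz|
\geq\rho\sqrt{1-p^2}\,|dr|+\beta^2z^2\rho^2|dz| .
\]
By Eq.~(\ref{green}), $B=\int n(z)dz$, where $0\leq n\leq1$ is the signed sum of
$\rho^2$ over the points of the loop at height $z$. The last term therefore
integrates to at least $\beta^2\int z^2n\,dz\geq\beta^2B^3/12$. In particular
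$A\leq C\sqrt\delta/\beta$.

The loop has a point where $\rho\geq B/A=1-O(\delta)$. It cannot stay in the region
$\rho>\delta^{1/4}$, for then its descending parts alone would give
$A-B\geq\delta^{1/4}B$. Follow the loop from that point in both directions until
$\rho=\delta^{1/4}$. The two arcs have length at most $A\delta^{-1/4}$. On them
$\beta^2z^2\leq C\sqrt\delta$, and so $\rho=p[1-o(1)]$. Since
$p\sqrt{1-p^2}\,|dr|=|d\Phi(p)|$, each arc contributes at least $\sigma-o(1)$ to the
first term. Altogether
\[
\delta B[1+o(1)]\geq2\sigma-o(1)+\beta^2B^3/12 .
\]
For $x=\beta B/(2\sqrt\delta)$ this reads $(x-1)^2(x+2)\leq o(1)$, by
Eq.~(\ref{Hc}). So $x\to1$, which is Eq.~(\ref{res4}).

It remains to carry these results over to the functional (\ref{en}). Measure lengths
in units of $\varepsilon^{-1/2}$ and normalize the wave function $u$ by
$\int|u|^2=M$, where $M=\int\rho=\pi B_0/2$. With $\tilde\rho=1-r^2-\beta^2z^2$, the
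energy is, up to a constant,
\[
\frac\varepsilon M\int\left\{\frac12|\nabla u|^2
+\frac{|u|^4-2\tilde\rho|u|^2}{4\varepsilon^2}\right\}.
\]
Its positive minimizer $\eta$ is unique. By symmetrization it is axially symmetric
and nonincreasing in $r$ and $|z|$. It solves
$\varepsilon^2\Delta\eta=(\eta^2-\tilde\rho-\lambda)\eta$ with a multiplier
$\lambda$. We need the standard estimates
\begin{equation}
|\lambda|+\sup|\eta^2-\rho|\leq C\sqrt\varepsilon,\qquad
\int_{\tilde\rho<-2}\eta^2\leq C\varepsilon^2 .
\label{eta}
\end{equation}

For completeness, here is their derivation. On a ball of radius $h$ about $x_0$,
compare $\eta$ from below with multiples of the first Dirichlet eigenfunction, and
from above with a constant plus $C\varepsilon h/(h^2-|x-x_0|^2)$. This gives
\[
\eta(x_0)^2\geq\inf(\tilde\rho+\lambda)-\pi^2\varepsilon^2/h^2,\qquad
\eta(x_0)\leq\sup(\tilde\rho+\lambda)_+^{1/2}+C\varepsilon/h ,
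\]
with the extrema taken over the ball. Take $h=\sqrt\varepsilon$. The first bound and
the normalization give $\lambda\leq C\sqrt\varepsilon$. Testing the equation with
$\eta$ times the square of a cutoff then gives the tail estimate. The second bound
and the normalization give $\lambda\geq-C\sqrt\varepsilon$, and Eq.~(\ref{eta})
follows.

The substitution $u=\eta v$ of Lassoued and Mironescu \cite{lm} gives, exactly,
\begin{equation}
E-E(0)=\frac\varepsilon MG,\qquad
G=\int\left\{\frac{\eta^2}2|\nabla v|^2
+\frac{\eta^4(1-|v|^2)^2}{4\varepsilon^2}\right\},\qquad
M\kappa=\int\eta^2\,{\rm Im}(v^*\partial_\phi v).
\label{G}
\end{equation}
Let ${\bf J}=\frac12\nabla\times{\rm Im}(v^*\nabla v)$, $d=\ell^{-4}$ and
$\rho_d=(\rho-d)_+$. We prove two estimates that are uniform in $v$. The first is
\begin{equation}
\left|M\kappa-\frac12\int\rho_d^2J_z\right|\leq\frac{CG}{\ell^2}.
\label{edge}
\end{equation}
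The second concerns \emph{admissible} vector fields ${\bf X}$. These are supported
in $\{\rho\geq d/2\}$, satisfy $|{\bf X}|\leq\rho$, and have Lipschitz constant at
most $\ell^6$. For such fields
\begin{equation}
\left|\int{\bf X}\cdot{\bf J}\right|\leq[1+o(1)]\,\frac G\ell .
\label{jac}
\end{equation}
Neither estimate has an additive error, so states with arbitrarily small $\kappa$
are covered. The corresponding exact threshold in two dimensions was treated in
Ref.~\cite{ajr}.

To prove Eq.~(\ref{edge}), integrate by parts to get
$\frac12\int\rho_d^2J_z=\int\rho_d\,{\rm Im}(v^*\partial_\phi v)$. Let $v_\bot$ be $v$
minus its mean over $\phi$, and let $u_\bot=\eta v_\bot$. The left side of
Eq.~(\ref{edge}) is at most $(2GI)^{1/2}$, where
\[
I=\int(1-\rho_d/\eta^2)^2r^2|u_\bot|^2 .
\]
Both $\int|u_\bot|^2/r^2$ and $\int\eta^2|\nabla v_\bot|^2$ are at most $2G$. By
Eq.~(\ref{eta}), $|1-\rho_d/\eta^2|\leq Cd/\max(\rho,d)$. We split $I$ into three
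parts.

The region $\rho\geq1/2$ contributes at most $Cd^2G$. Next, $\eta$ decreases along
rays from the origin. So $|u_\bot|$ at a point is bounded by its value at any inner
point of the ray plus the integral of $\eta|\nabla v_\bot|$ between the two points.
Averaging over inner points bounds the integral of $|u_\bot|^2$ over each surface
$\tilde\rho={\rm const}\in[-1,1/2]$ by $CG$. Hence the region
$-d\leq\tilde\rho\leq1/2$ contributes at most $CdG$. Finally, let $\chi$ be a cutoff
equal to $1$ for $\tilde\rho\leq-d$ and to $0$ for $\tilde\rho\geq-d/2$. The equation
for $\eta$ implies
\[
\varepsilon^{-2}\int(-\tilde\rho-\lambda)\chi^2|u_\bot|^2
\leq\int\eta^2|\nabla(\chi v_\bot)|^2\leq Cd^{-2}G .
\]
Since $r^2\leq2|\tilde\rho|/d$ for $\tilde\rho\leq-d$, that region contributes at
most $C\varepsilon^2d^{-3}G$. Thus $I\leq CdG$, which proves Eq.~(\ref{edge}).

For Eq.~(\ref{jac}) we use the planar estimate of Jerrard and Soner \cite{js}. On
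the unit disk let
$e=\int\{\frac12|\nabla v|^2+(1-|v|^2)^2/(4\epsilon^2)\}$. For each $\tau>0$ there
are $C,c>0$ such that every compactly supported $\zeta$ with $|\zeta|\leq1$ satisfies
\begin{equation}
\left|\int\zeta\det\nabla v\right|\leq\frac{(1+\tau)\,e}{\ln(1/\epsilon)}
+C\epsilon^c(1+e)\|\zeta\|_{C^{0,1}}
\label{JS}
\end{equation}
for small $\epsilon$. If $\|\zeta\|_{C^{0,1}}$ is bounded and $\epsilon$ is small
enough, the last term can be removed at the price of doubling $\tau$. This is clear
for $e\geq|\ln\epsilon|^{-4}$. For smaller $e$, the Poincar\'e-Sobolev inequality and
the potential term give $\|v-1\|_4\leq C\sqrt e$ after a constant change of phase.
The identity $2({\rm Re}\,v-1)=|v|^2-1-|v-1|^2$ then gives
$\|{\rm Re}\,v-1\|_2\leq C(\epsilon\sqrt e+e)$. Integrating by parts,
\[
\left|\int\zeta\det\nabla v\right|
=\left|\int({\rm Re}\,v-1)\,\nabla\zeta\times\nabla\,{\rm Im}\,v\right|
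\leq C(\epsilon+\sqrt e)\,e=o\left(e/|\ln\epsilon|\right).
\]

Now take a ball of radius $h=\ell^{-12}$ about a point $y$, meeting the support of
${\bf X}$. On it $\rho\geq d/3$ and $\eta^2=\rho(y)[1+o(1)]$. Let $\chi_y\in[0,1]$ be
a radial cutoff of fixed shape, compactly supported in the ball, with mean value at
least $1-\tau$. The sections perpendicular to a unit vector ${\bf n}$ that meet its
support are disks of radius comparable to $h$. After scaling to the unit disk they
have $\ln(1/\epsilon)=\ell[1+o(1)]$. Integrating the planar estimate over the
sections, we get for $|\zeta|\leq1$ and $|\nabla\zeta|\leq1/h$
\[
\rho(y)\left|\int\chi_y\zeta\,{\bf n}\cdot{\bf J}\right|\leq(1+3\tau)\,G_y/\ell ,
\]
where $G_y$ is the part of $G$ in the ball. Apply this to the constant vector
${\bf X}(y)$ and to the three components of ${\bf X}-{\bf X}(y)$. The latter have size
at most $\ell^6h=o(\rho(y))$. Integration over $y$, followed by $\tau\to0$, gives
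Eq.~(\ref{jac}).

We can now bound $\Omega_c$ from below. A Lipschitz solution of Eq.~(\ref{cal}) with
$\mu=\Lambda$ always exists, by Ma\~n\'e's construction (see Ref.~\cite{cipp}). Namely,
let $\Xi(x)$ be the infimum of $\int(\rho\,dl-\Lambda\rho^2dz)$ over paths from a fixed
exterior point to $x$. Closed curves have nonnegative cost, so $\Xi$ is finite and
vanishes outside $D$. Extending a path by a short segment shows that $\Xi$ is
Lipschitz and satisfies Eq.~(\ref{cal}) almost everywhere.

The density $\rho_d$ is a dilated copy of $\rho$. So
$\Xi_d(x)=(1-d)^{5/2}\Xi(x/\sqrt{1-d})$ satisfies the same inequality with $\rho_d$ in
place of $\rho$. Mollify $\Xi_d$ on the scale $\ell^{-5}$, and call the result
$\Xi_\varepsilon$. The field
\[
{\bf X}_\varepsilon=\Lambda\rho_d^2{\bf e}_z+\nabla\Xi_\varepsilon
\]
has modulus at most $\rho_d+C\ell^{-5}$ and is admissible. Since
$\nabla\cdot{\bf J}=0$, Eqs.~(\ref{edge}) and (\ref{jac}) give
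$2\Lambda M\kappa\leq[1+o(1)]G/\ell$ for every state. By Eq.~(\ref{G}),
$\Omega_c\geq[2\Lambda-o(1)]\varepsilon\ell$.

For the upper bound take a smooth simple loop $\gamma$. Let $\Theta$ be half the solid
angle that it subtends, with the sign chosen so that $\nabla\Theta$ has circulation
$2\pi$ around $\gamma$. At a small distance $\xi$ from $\gamma$, the Biot-Savart
formula gives $|\nabla\Theta|=1/\xi+O(|\ln\xi|)$. Take
$v=\min(1,\xi/\varepsilon)e^{i\Theta}$, cut off smoothly outside a large fixed ball.
By Eq.~(\ref{eta}), a factor $1+O(\varepsilon^2)$ restores the normalization. Then
$G/\ell\to\pi A$ and $M\kappa\to\int\rho\,\partial_\phi\Theta=\pi B/2$. In other words,
\begin{equation}
\kappa\to\frac B{B_0},\qquad\frac{E-E(0)}{\varepsilon\ell}\to\frac{2A}{B_0}.
\label{trial}
\end{equation}
This proves the first formula (\ref{res1}). A diagonal argument along the minimizing
sequence shows that $\kappa_*$ is optimal.

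The same construction with $\xi=r$ and $\Theta=\phi$ gives
$\Omega_1\leq[5/2+o(1)]\varepsilon\ell$. Conversely, every pure vortex state with
$G\leq C\ell$ has
\[
\int\rho_dJ_z=\int_{\rho>d}|v|^2\to{\rm vol}\,D=\tfrac52M .
\]
Equation (\ref{jac}) with ${\bf X}=\rho_d{\bf e}_z$ gives the reverse inequality, and
(i) is proved.

The last point is that $\kappa=1$ is the only optimal fraction for
$\beta\geq\beta_c$. It is optimal because $\Omega_c\leq\Omega_c(1)\leq\Omega_1$. Let
$\kappa$ be any optimal fraction, and take states with $\kappa_n\to\kappa$ and
$G/\ell\to\frac52M\kappa$. Their Ginzburg-Landau energy is $O(\ell)$ on compact parts
of $D$. By the compactness theorem of Ref.~\cite{js}, a subsequence of ${\bf J}$ then
converges to $\pi T$ against smooth fields compactly supported in $D$. Here $T$ is a
rectifiable one-dimensional current with integer multiplicity and no boundary in $D$.

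Build ${\bf X}_\varepsilon$ from the explicit calibration (\ref{W}). Let ${\bf X}'$ be
a smooth field compactly supported in $D$ away from the axis. By Eq.~(\ref{gap}), both
fields ${\bf X}_\varepsilon\pm\tau{\bf X}'$ are admissible for a small fixed $\tau$.
Since ${\bf X}_\varepsilon$ already saturates Eq.~(\ref{jac}), we get
$T({\bf X}')=0$. So $T$ is the axis with a constant integer multiplicity $j$. By
Eq.~(\ref{jac}) and a smooth cutoff, the layer $\rho<\tau$ contributes $O(\tau)$ to
$\int\rho_d^2J_z$. Letting $\tau\to0$ in Eq.~(\ref{edge}) gives
$M\kappa=\pi jB_0/2=jM$. Hence $\kappa=1$, and (ii) and (iii) are proved.

Let us compare with the experiments. The traps of Refs.~\cite{exp1} and \cite{exp2}
have $\beta=11.7/219$ and $\beta=10.3/171$. Equation (\ref{delta}) gives
$\delta=0.0836$ and $0.0903$, and Eq.~(\ref{res3}) gives, respectively,
\begin{equation}
1.077<\Lambda<1.086,\qquad1.082<\Lambda<1.093 .
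\end{equation}
We take $a=5.77$ nm and $N=1.4\times10^5$ and $3.7\times10^5$, as in
Ref.~\cite{kozh}. The leading term of $\Omega_c/2\pi$ is then about $85$ Hz and $52$
Hz, against the observed $152$ Hz and $115$ Hz. These frequencies are only indicative,
because $\ell\approx3$ in the experiments and the $o(1)$ term in Eq.~(\ref{res1}) has
not been estimated.

In the TF limit a small deficit of angular momentum cannot account for such a
difference. Apply Eq.~(\ref{trial}) to a straight line at distance $r_0$ from the axis.
It has $A/A_0=(1-r_0^2)^{3/2}$ and $B/B_0=(1-r_0^2)^{5/2}$, and the angular momentum of
the trial state is continuous in $r_0$. So for each fixed $\kappa\in(0,1)$
\[
\Omega_c(\kappa)\leq\left[\kappa^{-2/5}+o(1)\right]\Omega_1 .
\]
At $\kappa=0.87$--$0.90$ this allows an increase of at most $6\%$. The increase by a
factor of two to three found in Ref.~\cite{kozh} reflects the Gaussian trial function,
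in which a change of $\kappa$ deforms the density of the whole cloud.

The results could be tested by first creating a vortex and then letting the cloud
equilibrate at a lower rotation speed, so that the nucleation barrier plays no role.
The shape of the line and its angular momentum can both be measured \cite{rosen}. Deep
in the TF regime, the optimal line should stay straight up to
$\omega_\bot/\omega_z=1.95$ and bend continuously beyond this value. In long traps its
angular momentum should decrease according to Eq.~(\ref{res4}), which gives about
$0.55\hbar$ per atom for the first trap above. We have not proved that $\kappa_*$ is
the only optimal fraction, and indeed several copies of an optimal line have the same
ratio $A/B$. Deciding between them requires the interaction of the lines, which
enters beyond the leading logarithm.

\end{document}
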